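# Exact slow dynamics of the XY spin-glass with adaptive exchange interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the stationary dynamics of the XY spin-glass with fast spins, slow couplings and quenched biases, whose statics were treated by Jongen *et al* in the replica-symmetric approximation. We prove that the two-time overlap of the frozen spin directions converges to the unique solution of a closed single-site equation. The result holds for every integer temperature ratio $n\ge2$, everywhere between the paramagnetic transition and the Roman de Almeida–Thouless line, apart from a discrete set of temperatures. No ansatz and no high-temperature condition is used. The Greek replicon fixes the initial decay rate. The integrated relaxation time is finite in this whole region and diverges at the Roman line.

## 1. Introduction

Spin systems whose interactions adapt slowly to the spins serve as models of learning networks and of magnets with mobile impurities. Horner [2] studied the SK model with bonds that drift independently of the spins. Coolen, Penney and Sherrington [3] added feedback from the spins. They found a replica theory whose dimension $n$ is a ratio of two temperatures. Quenched biases were included in [4].

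Jongen, Anemüller, Bollé, Coolen and Pérez-Vicente [1] analysed the XY version. Assuming replica symmetry and isotropy, they obtained two spin-glass phases and two de Almeida–Thouless (AT) lines, called Greek and Roman. In the phase SG1 the frozen spin directions are expected to keep moving on the time-scale of the couplings, while in SG2 they are pinned. This picture was inferred from two static order parameters. The motion itself was only simulated.

Rigorous work has since concentrated on the stationary measure. For Ising spins, Talagrand [5] computed the free energy at real $n>0$, and hierarchies of temperatures with ratios below one are treated in [6, 7]. Dynamical results have been formal or numerical. They cover the spherical $p$-spin model with mobile bonds [8], spin glasses coupled to several baths [9], and plastic networks with a finite ratio of time-scales [10, 11]. Single-site equations for a spin that follows its field adiabatically also appear, formally, in [2, 12]. The limit theorems of [13, 14] concern fixed couplings. In the adiabatic model the drift of each coupling is a Gibbs average over an $N$-spin glass, and we know of no earlier solution of this dynamics in a glass phase.

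In this paper we give such a solution, with proof. It supplies the whole function of time that connects the two order parameters of [1]. It also shows that the directions do decorrelate in SG1, and it gives both AT conditions a dynamical meaning. The method is to construct observables by iterating the cavity method, as is done for static magnetisations in [15, 16]. We then use them as trial functions and trial currents in the two variational principles for a reversible diffusion.

Section 2 defines the model, and section 3 provides the static input. The dynamics is solved in section 4 and related to the AT lines in section 5. Section 6 discusses the scope of the results. The technical estimates are in two appendices.

## 2. The model

The spins $\mathbf S_i=(\cos\theta_i,\sin\theta_i)$, $i=1,\dots,N$, are in equilibrium at temperature $T=1/\beta$ with energy $-\sum_{i<j}J_{ij}\mathbf S_i\cdot\mathbf S_j$. We write $Z$ for the partition function, with measure $\prod_i d\theta_i/2\pi$, and $\langle\cdot\rangle$ for the Gibbs average. The couplings obey
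$$\frac{dJ_{ij}}{dt}=\frac{\langle \mathbf S_i\cdot\mathbf S_j\rangle}{N}-\mu(J_{ij}-B_{ij})+\frac{\eta_{ij}(t)}{\sqrt N},\tag{1}$$
with white noise of strength $2\tilde T$. The biases $B_{ij}$ are independent centred Gaussians of variance $\tilde B/N$. As in [1], $n=T/\tilde T$ and $\tilde J=\tilde T/\mu$.

Put $\kappa_0=\beta^2\tilde B$, $\kappa_1=\beta^2\tilde J$ and $\kappa=\kappa_0+\kappa_1$, and write
$$\beta J_{ij}=\frac{\sqrt{\kappa_0}\,g^0_{ij}+\sqrt{\kappa_1}\,g^1_{ij}}{\sqrt N}=\sqrt{\frac\kappa N}\,g_{ij},$$
where the term in $g^0$ is $\beta B_{ij}$. With time in units of $1/\mu$, equation (1) becomes
$$dg^1=(-g^1+n\nabla\log Z)\,dt+\sqrt2\,dW .\tag{2}$$
Throughout, $\nabla$ is the gradient with respect to $g^1$.

Let $\tilde Z(g^0)$ be the standard Gaussian average of $Z^n$ over $g^1$. The physical stationary law $\mathbb Q$ of $(g^0,g^1)$ has density $Z^n/\tilde Z(g^0)$ relative to the standard Gaussian. We also use the law $\mathbb P$ with density proportional to $Z^n$, and denote its expectation by $\mathbb E$. The two laws differ only in the distribution of the biases. The process (2) is reversible under $\mathbb P$, with Dirichlet form $\mathbb E|\nabla F|^2$.

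Since $\langle\mathbf S_i\rangle=0$ by symmetry, we follow the frozen directions through
$$C_N(t)=\frac1{N^2}\sum_{ij}M_{ij}(0)M_{ij}(t),\qquad M_{ij}=\langle\mathbf S_i\cdot\mathbf S_j\rangle .\tag{3}$$
This is the rotation-invariant squared overlap of two equilibrium configurations taken a time $t$ apart.

## 3. Statics

Let $n\ge2$ be an integer. Collect the $n$ replicas of spin $i$ in $s_i\in\mathbb R^{2n}$, and put $R=N^{-1}\sum_is_is_i^{\mathsf T}$. Under $\mathbb P$ the replicas have weight $\exp(\kappa N\,{\rm tr}R^2/4)$.

A Gaussian transformation turns this weight into a mixture of product measures $\pi_\lambda^{\otimes N}$, where $\pi_\lambda\propto\exp({\rm Re}\sum_k\lambda_ke^{ik\cdot\theta})$. Here $k\cdot\theta$ runs through $\theta_\alpha\pm\theta_{\alpha'}$ with $\alpha<\alpha'$, and through $2\theta_\alpha$. The complex parameters $\lambda_k$ have density proportional to $e^{NG(\lambda)}$, with
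$$G(\lambda)=\log\int\frac{d^n\theta}{(2\pi)^n}\,e^{{\rm Re}\sum_k\lambda_ke^{ik\cdot\theta}}-\frac{\|\lambda\|^2}{\kappa},\qquad\|\lambda\|^2=\frac12\sum_k|k|^2|\lambda_k|^2 .\tag{4}$$

The function $p(\kappa)=\max G$ vanishes up to the paramagnetic transition $\kappa_c$ and is positive beyond it. Expansion about $\lambda=0$ gives $\kappa_c\le4$. We call $\kappa$ *regular* if $p$ is analytic there. Since $p$ is subanalytic, all $\kappa$ outside a discrete set are regular [17].

For $q,\Delta\ge0$ define
$$Z_1(x)=\int\frac{d\theta}{2\pi}\,e^{x\cos\theta+\frac12\kappa(\Delta-q)\cos^2\theta},\qquad m=\frac{Z_1'}{Z_1},\qquad u=n\log Z_1 .$$
Let $\nu$ be the centred Gaussian law of variance $\kappa q$, reweighted by $e^{u(x)}$. Put $\rho=(1+\Delta)/2$ and
$$v=\rho+(n-1)q,\qquad\Lambda_G=\kappa\,\nu(m'^2),\qquad\Lambda_R=\kappa_0v^2 .\tag{5}$$

Up to positive factors, $\Lambda_G-1$ and $\Lambda_R-1$ are the Greek and Roman replicon eigenvalues of [1], evaluated for the first spin component. In an isotropic state, with $\rho=1/2$ and overlap $q$ per component, $\Lambda_R=1$ reads $T=\tilde B^{1/2}[(n-1)q+1/2]$. This is the form of the SG1–SG2 line in [1].

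We write $Y=\mathcal O(a_N)$ if $Y/a_N$ is bounded in every $L^p$, $p<\infty$. A configuration $S$ is an $N\times2$ matrix. The leading eigenvector of $M$, normalised to $|e|^2=N$, is denoted by $e$.

**Proposition 1.** *Let $\kappa>\kappa_c$ be regular.*

(i) *With $Dy$ the standard Gaussian measure,*
$$p(\kappa)=\max_{q,\Delta\ge0}\Big\{\log\!\int\! Dy\,Z_1(y\sqrt{\kappa q})^n-\frac{n\kappa}8\big[2\Delta+\Delta^2+2(n-1)q^2\big]\Big\}.\tag{6}$$
*The maximiser is unique. It satisfies $q,\Delta>0$, $q=\nu(m^2)$, $\rho=\nu(m'+m^2)$ and $\Lambda_G<1$.*

(ii) *Let $S,S'$ be independent Gibbs samples. After a suitable global rotation or reflection of each, $\check S=S-(\sqrt q\,e,0)$ and $\check S'$ satisfy, under $\mathbb P$,*
$$\frac{e^{\mathsf T}\check S}N,\qquad\frac{\check S^{\mathsf T}\check S'}N,\qquad\frac{\check S^{\mathsf T}\check S}N-{\rm diag}(\rho-q,1-\rho)\quad=\ \mathcal O(N^{-1/2}).\tag{7}$$

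(iii) *If $\Lambda_R<1$, events whose $\mathbb P$-probability tends to zero also have vanishing $\mathbb Q$-probability.*

At these values of $n$ the frozen magnetisations thus share a common axis, and the isotropic ansatz of [1] cannot be used as input. We prove (i) here, and (ii) and (iii) in appendix A.

*Location of the maximum.* The integral in (4) has the Bessel expansion
$$\sum_{l:\ \sum_kl_kk=0}\ \prod_kI_{l_k}(|\lambda_k|)\,e^{il_k\arg\lambda_k}.\tag{8}$$
Hence $G$ does not decrease when each $\lambda_k$ is replaced by its modulus.

On the cone $\lambda_k\ge0$, Ginibre's inequality [18] gives ${\rm Cov}(\cos k\cdot\theta,\cos k'\cdot\theta)\ge0$. The mixed second derivatives of $G$ are therefore non-negative, so the componentwise maximum of two maximisers is again a maximiser. But all maximisers have the same norm, $\|\lambda\|^2=\kappa^2p'(\kappa)$. The cone thus contains exactly one of them, $\lambda^*$.

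By uniqueness, $\lambda^*$ is invariant under permutations and sign changes of the $\theta_\alpha$. Write $\kappa q/2$ for its value on $\theta_\alpha\pm\theta_{\alpha'}$ and $\kappa\Delta/4$ for its value on $2\theta_\alpha$. With $X_\alpha=\cos\theta_\alpha$,
$$\pi_{\lambda^*}\propto\exp\Big(\kappa q\sum_{\alpha<\alpha'}X_\alpha X_{\alpha'}+\frac{\kappa\Delta}2\sum_\alpha X_\alpha^2\Big).\tag{9}$$
Linearising with a Gaussian field $x$ gives (6) and the stated equations for $q$ and $\rho$. The field has law $\nu$. Given $x$, the $X_\alpha$ are independent, with mean $m(x)$ and variance $m'(x)$.

Suppose $q=0$. Then $\Delta>0$ because $p>0$, and the equation $\Delta=(I_1/I_0)(\kappa\Delta/4)$ forces $\kappa>8$. On the other hand, stability requires $2/\kappa\ge{\rm Var}\cos(\theta_1-\theta_2)\ge1/2$. So $q>0$. The Bessel expansion then gives $\Delta=\pi_{\lambda^*}(\cos2\theta_1)>0$.

Stability with respect to $q$, followed by conditioning on $x$, gives
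$$\frac1\kappa\binom n2\ \ge\ {\rm Var}\sum_{\alpha<\alpha'}X_\alpha X_{\alpha'}\ \ge\ \binom n2\nu(m'^2)+n(n-1)^2\nu(m^2m').$$
Hence $\Lambda_G<1$, which completes (i).

*Non-degeneracy.* At any maximiser all terms in (8) must be positive, which forces $\arg\lambda_k=k\cdot\varphi$ for some $\varphi$. The maximisers therefore form one orbit under rotations of the separate replicas. By (8), the Hessian in the phases vanishes only along this orbit. Complex conjugation shows that it does not mix phases and moduli.

The Hessian in the moduli is negative semidefinite, with non-negative off-diagonal entries. If it had a null vector, it would have one with $w\ge0$. Testing $\lambda^*+aw$ at $1/\kappa'=1/\kappa-\delta$ would give
$$p(\kappa')\ge p(\kappa)+\delta\|\lambda^*\|^2+C^{-1}\delta a-Ca^3 .$$
Taking $a$ to be a small multiple of $\sqrt\delta$ produces a positive term of order $\delta^{3/2}$, contrary to regularity. Laplace's method now shows that $\lambda$, and hence $R$, lies within $\mathcal O(N^{-1/2})$ of its optimal orbit.

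## 4. Dynamics

### 4.1. The single-site equation

Let $c(t)$ be completely monotone, that is, a mixture of functions $e^{-at}$ with $a\ge0$. Suppose that $c(0)=1$ and that $c'(0)$ is finite. Put
$$D(t)=q(\kappa_0+\kappa_1e^{-t})\,c(t),\qquad K(t)=-D'(t).\tag{10}$$
Take a centred Gaussian process $\eta_t$ with covariance $D(|t-s|)$, and reweight its law by $e^{u(\eta_0)}$. Denote the resulting average by ${\rm E}$, and define
$$x_t=\eta_t+n\int_0^tK(t-s)\,m(x_s)\,ds,\qquad(\mathcal Tc)(t)=\frac1q\,{\rm E}[m(x_0)m(x_t)].\tag{11}$$
The part $q\kappa_1e^{-t}c$ of the kernel is the imprint that a spin leaves on its own bonds. The part proportional to $-c'$ is the delayed reaction of the other spins.

**Theorem 1.** *Let $n\ge2$ be an integer and let $\kappa>\kappa_c$ be regular. The equation $c=\mathcal Tc$ has exactly one solution in the above class. It is the limit of the iterates $\mathcal T^k1$, and its initial decay rate is*
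$$-c'(0)=\gamma:=\frac{\kappa_1}\kappa\,\frac{\Lambda_G}{1-\Lambda_G}.\tag{12}$$
*If $\Lambda_R<1$, then in the stationary state with quenched biases*
$$C_N(t)\longrightarrow q^2c(t)^2\quad\text{in probability, for every }t\ge0.\tag{13}$$
*Under $\mathbb P$, (13) holds without the condition on $\Lambda_R$.*

Since $\kappa_c\le4$ and $v\le n$, the conditions hold, for example, at all regular temperatures with $n^2\tilde B<T^2<(\tilde B+\tilde J)/4$.

By proposition 1(iii) it suffices to work under $\mathbb P$. We first study $\mathcal T$. We then construct observables of the $N$-spin system and use them to bound its correlations from both sides.

### 4.2. Uniqueness

The process (11) has a reversible representation. Let $\Omega\ge0$ be a self-adjoint operator on a real Hilbert space, and let $\chi$ be a vector with $(\chi,e^{-t\Omega}\chi)=D(t)$. Let $\xi(h)$ be the centred Gaussian field with covariance $(h,h')$, and put $x=\xi(\chi)$. We keep the symbol $\nu$ for the law of $\xi$ reweighted by $e^{u(x)}$.

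Consider smooth functions $F=\Psi(\xi(h^1),\dots,\xi(h^l))$, with the $h^a$ in a form core of $\Omega$ that contains $\chi$. Set
$$\mathcal E(F,F)=\sum_{ab}\nu(\partial_a\Psi\,\partial_b\Psi)\,(h^a,\Omega h^b).\tag{14}$$

**Lemma 1.** *In the diffusion defined by the closure of (14), the autocorrelation of $m(x)/\sqrt q$ is $\mathcal Tc$. Each $x_t$ in (11) has law $\nu$, and*
$$-(\mathcal Tc)'(t)=\frac1q{\rm E}[m'(x_0)m'(x_t)\,r_t],\qquad r_t=K(t)+n\!\int_0^t\!K(t-s)m'(x_s)r_s\,ds.\tag{15}$$

*Proof.* In finite dimension the diffusion is
$$d\xi=-\Omega\,(\xi-u'(x)\chi)\,dt+\sqrt{2\Omega}\,dW .$$
Variation of constants gives (11). Minus the derivative of the autocorrelation of $m$ is $\mathcal E(m,P_tm)$, where $P_t$ is the semigroup. This gives (15), since $r_t$ is the derivative of $x_t$ along an initial displacement $\Omega\chi$.

In general, the Laplace transforms of $D$ and of the autocorrelation are suprema of quadratic functionals over the respective cores. They are therefore limits of the corresponding quantities for increasing finite-dimensional subspaces containing $\chi$. For completely monotone functions this implies convergence of values and derivatives at each $t>0$. The approximating kernels are bounded by $K(0)$, so the noises converge in law on compact time intervals. By Gronwall's inequality, (11) and (15) pass to the limit. ∎

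At $t=0$, equation (15) reads
$$-(\mathcal Tc)'(0)=\Lambda_G\,[\kappa_1/\kappa-c'(0)].$$
Every fixed point thus satisfies (12), and $\mathcal T$ preserves the class of functions with $-c'(0)\le\gamma$.

Take $c,\tilde c$ in this class, and let $d=\sup_{[0,t_0]}|c'-\tilde c'|$ with $t_0\le1$. On $[0,t_0]$,
$$|D-\tilde D|\le\kappa qt_0d,\qquad|K-\tilde K|\le\kappa q(1+t_0)d .$$
The right-hand side of (15) changes in three ways.

1. The explicit term $K(t)$ contributes at most $\Lambda_G(1+t_0)d$, because ${\rm E}[m'(x_0)m'(x_t)]\le\nu(m'^2)$.
2. Changing $K$ under the integrals, at fixed $\eta$, contributes $O(t_0d)$ by Gronwall's inequality.
3. Changing the covariance of $\eta$ contributes $O(\sup|D-\tilde D|)=O(t_0d)$ by Gaussian interpolation. Indeed, all derivatives of $m$ are bounded. The second functional derivative of the integrand, weight included, is thus a measure on $[0,t_0]^2$ of total variation at most $Ce^{u(\eta_0)}$.

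Altogether,
$$\sup_{[0,t_0]}|(\mathcal Tc)'-(\mathcal T\tilde c)'|\le(\Lambda_G+Ct_0)\,d .\tag{16}$$

For small $t_0$ this is a contraction. Our functions are analytic and bounded by one on ${\rm Re}\,t>0$. There is therefore at most one fixed point, and by Vitali's theorem $\mathcal T^k1$ converges to it at all times. A fixed point is constructed next.

### 4.3. Local observables

An *array* is a permutation-covariant rule that assigns to each site $i$ a scalar or vector $f_i$ depending on the couplings. We write $f^{(I)}$ for the array of the system with the sites in $I$ removed, extended by zero. Define
$$[f,f']=\frac1N\sum_if_i\cdot f_i',\qquad\xi_i^\sigma(f)=\frac1{\sqrt N}\sum_jg^\sigma_{ij}f_j^{(i)}\quad(\sigma=0,1).$$
We write $\xi_i(f)$ for the same cavity field formed with $g$.

The space $\mathcal L$ of *local arrays* is generated recursively by
$$f_i=\Psi\big(\xi_i^{\sigma_1}(f^1),\dots,\xi_i^{\sigma_l}(f^l)\big),\qquad f^a\in\mathcal L\cup\{e\},\tag{17}$$
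where $\Psi$ and all its derivatives grow at most polynomially. The basic example is
$$\hat e_i=m(x_i)/\sqrt q,\qquad x_i=\sqrt{\kappa q}\,\xi_i(e).$$
The sign of $e$ is carried as an extra random label, as explained in appendix B. That appendix proves the following statement.

**Proposition 2.**

(a) *Entries of local arrays are $\mathcal O(1)$, and they are asymptotically independent at distinct sites. The products $[f,f']$ have deterministic limits $(f,f')$. Moreover, $M_{12}-q\hat e_1\hat e_2\to0$ in $L^2$.*

(b) *Let $\mathcal H$ be the resulting Hilbert space, in which $e=\hat e$. On $\mathcal H\oplus\mathcal H$ take $\chi=\sqrt q\,(\sqrt{\kappa_0}\,e\oplus\sqrt{\kappa_1}\,e)$, and define $\nu$ as in section 4.2. Let $h^a$ denote $f^a$ placed in summand $\sigma_a$. Then the map from (17) to $\Psi(\xi(h^1),\dots,\xi(h^l))$ identifies $\mathcal H$ with $L^2(\nu)$.*

(c) *There are vector arrays $V_kf$, $0\le k\le\infty$, with $V_0f=0$ and $V_\infty f=\nabla f$. For $k\le k'$, the product $V_kf_i\cdot V_{k'}f'_j$ tends to zero if $i\ne j$. If $i=j$, it is asymptotic to an entry of a local array, with limiting mean $\mathcal E_k(f,f')$. Both statements hold in every $L^p$.*

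(d) *$\mathcal E_{k+1}$ is the form (14), with $\Omega$ given by the form $\mathcal E_k\oplus(1+\mathcal E_k)$. This includes $k=\infty$. On $\mathcal L$ we have $\mathcal E_k\uparrow\mathcal E_\infty$, and $\mathcal E_\infty(e,e)=\gamma$.*

(e) *For $k<\infty$ there is a local array $A_kf$ such that*
$$\mathbb E[V_kf_1\cdot\nabla F]-\mathbb E[(A_kf)_1F]\to0,\tag{18}$$
*uniformly over all $F$ with $\mathbb E(F^2+|\nabla F|^2)\le1$. In particular, $\mathcal E_k(f,f')=(A_kf,f')$.*

We also need $A_k$ to be essentially self-adjoint on $\mathcal L$. This is clear for $A_0=0$. Suppose it holds for $A_k$, and put $\Omega=A_k\oplus(1+A_k)$. Conjugation with $e^{u/2}$ turns $A_{k+1}$ into
$$H_0-\tfrac12u'(x)\,\xi(\Omega\chi)+\text{a bounded function},$$
where $H_0$ is the Ornstein–Uhlenbeck operator of $\Omega$, its second quantisation.

The operator $H_0$ is essentially self-adjoint on polynomials over a core of $\Omega$ [19]. By truncation, the same holds on compactly supported functions of finitely many such fields. Furthermore, $u'$ is bounded, and
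$$\|\xi(\Omega\chi)\psi\|^2\le4(\chi,\Omega\chi)(\psi,H_0\psi)+2|\Omega\chi|^2\|\psi\|^2 .$$
The Kato–Rellich theorem [19] completes the induction.

As an increasing limit of closable forms, $\mathcal E_\infty$ is closable. Let $A_\infty$ be the operator of its closure, and put $c_k(t)=(e,\exp(-tA_k)\,e)$. Lemma 1 and proposition 2(d) give
$$c_0=1,\qquad c_{k+1}=\mathcal Tc_k,\qquad c_\infty=\mathcal Tc_\infty .$$
So $c=c_\infty$ is the required fixed point, and $c_k\to c$ by (16).

### 4.4. The thermodynamic limit

Let $F_*=M_{12}/q$ and $p=2$, or $F_*=M_{12}M_{34}/q^2$ and $p=4$. In either case $F_*-\hat e_1\cdots\hat e_p\to0$. For $z>0$, reversibility gives
$$L_N(z):=\int_0^\infty\! e^{-zt}\,\mathbb E[F_*(0)F_*(t)]\,dt=\sup_F\ \mathbb E\big[2F_*F-zF^2-|\nabla F|^2\big].\tag{19}$$

For a lower bound, insert a finite sum $\phi$ of products $f^1_1\cdots f^p_p$ of local entries. Averaging $\phi$ over the sign of $e$ gives a function of the couplings alone and can only increase the functional. By proposition 2(a) and (c), the functional converges to its counterpart for $p$ independent copies of $A_\infty$. Hence
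$$\liminf_N L_N(z)\ge\int_0^\infty e^{-zt}c(t)^p\,dt .$$

For an upper bound, apply $V_k$ and $A_k$ to $\phi$ by the product rule. The optimal $F$ in (19) has bounded supremum norm and bounded energy. Equation (18) then extends to $\phi$: truncate the factors at the other sites, absorb them into $F$, and discard their gradients by (c). Now use
$$|\nabla F|^2\ge2V_k\phi\cdot\nabla F-|V_k\phi|^2,\qquad F^2\ge2\phi F-\phi^2 .$$
These inequalities give
$$\limsup_NL_N(z)\le(\phi,(z+A_k)\phi)+C\,\|e^{\otimes p}-(z+A_k)\phi\| .$$
Essential self-adjointness passes to sums over tensor factors, so the last norm can be made arbitrarily small. Thus, for every $k$,
$$\limsup_NL_N(z)\le\int_0^\infty e^{-zt}c_k(t)^p\,dt .$$

The two bounds meet as $k\to\infty$. The correlations in (19) are monotone in $t$, so they converge pointwise to $c(t)^p$. By permutation symmetry, the case $p=2$ gives $\mathbb EC_N(t)\to q^2c(t)^2$, and the case $p=4$ gives $\mathbb EC_N(t)^2\to q^4c(t)^4$. This proves theorem 1.

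## 5. Relaxation and the AT lines

By (12), the initial decay rate is inversely proportional to the distance $1-\Lambda_G$ from the Greek line. Long times are governed by the Roman line. Write $\hat c(z)$ for the Laplace transform of $c$, and $\tau=\int_0^\infty c(t)\,dt$.

**Theorem 2.** *The relaxation time $\tau$ is finite if and only if $\Lambda_R<1$. In that case $c(t)\to0$ and*
$$\tau\ge\frac{\kappa_1v^2}{(1+\gamma)(1-\Lambda_R)}.\tag{20}$$
*If $\Lambda_R\ge1$, then $\hat c(z)\ge C^{-1}z^{-1/2}$ for small $z$.*

We work in the representation (14). Let $\partial_h$ denote differentiation along $h$. Integration by parts reads
$$\nu(\partial_hF)=\nu\big(F\,[\xi(h)-(h,\chi)u'(x)]\big).\tag{21}$$
Since $\nu(m'+nm^2)=v$, this gives
$$\nu(m\,\xi(h))=v\,(h,\chi),\qquad\nu(\xi(h)^2)=|h|^2+nv\,(h,\chi)^2 .$$

*The lower bound.* Use $F=\xi(h)$ in the variational formula for $q\hat c(z)$ and optimise over $h$. The result is
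$$q\hat c(z)\ge\frac{v^2\hat D(z)}{1+nvz\hat D(z)} .$$
Here $\hat D(z)=q[\kappa_0\hat c(z)+\kappa_1\hat c(z+1)]\le\kappa q\hat c(z)$. Jensen's inequality gives $\hat c(z+1)\ge(1+\gamma+z)^{-1}$. Therefore
$$(1-\Lambda_R)\,\hat c(z)+nv\kappa q\,z\,\hat c(z)^2\ge\frac{\kappa_1v^2}{1+\gamma+z}.$$
This yields (20) and the claim for $\Lambda_R\ge1$. From now on let $\Lambda_R<1$.

*Absence of a plateau.* Let $y=\xi(\chi_0)$, where $\chi_0$ is the projection of $\chi$ on $\ker\Omega$. Put $\delta^2=|\chi_0|^2=\kappa_0q\,c(\infty)$. Since $e^u$ is bounded below, functions of zero energy depend only on the fields in $\ker\Omega$. Hence
$$q\,c(\infty)\le\nu\big(\nu(m\,|\,y)^2\big).$$

Restore the replicas, and let $s=\sum_\alpha X_\alpha$ have the law given by (9). Then $s$ has variance $nv$. Given $s$, the variable $y$ is Gaussian with mean $\delta^2s$ and variance $\delta^2$. Moreover,
$$n\,\nu(m\,|\,y)={\rm E}[s\,|\,y]=f(y),\qquad f(y)=\frac d{dy}\log\pi_{\lambda^*}\big(e^{ys-\delta^2s^2/2}\big).$$

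The last average defines a ferromagnet with pair coupling $\kappa q-\delta^2\ge0$. Since $v\ge q+1/2$, we have $\delta^2\le q/v^2\le1/2$. The coefficient of each $X_\alpha^2$ is thus at least $-1/4$, and the Lee–Yang factorisation (A1) of appendix A applies. It gives
$$f'(y)\le f'(0)\le nv .$$
The second inequality holds because the factor $e^{-\delta^2s^2/2}$ lowers the variance of $s$.

As $f$ is odd, it follows that ${\rm E}f(y)^2={\rm E}[sf(y)]\le\delta^2(nv)^2$. This says $c(\infty)\le\Lambda_R\,c(\infty)$, so $c(\infty)=0$.

*Finiteness of $\tau$.* Split $\chi=\chi_s+\chi_f$ into its spectral parts with rates below and above a number $a>0$. Since $D(\infty)=0$, the norm $\delta=|\chi_s|$ tends to zero with $a$.

Let $\nu_0$ be the density of $x$. For a bounded function $b(x)$ of zero mean, put
$$w(x)=\frac1{\kappa q\,\nu_0(x)}\int_x^\infty b\,\nu_0 .$$
Then $\nu(bF)=\nu(w\,\partial_\chi F)$ by (21). Let $w_1$ correspond to $b=m$, so that $\nu(w_1)=v$, and let $w_2$ correspond to $b=w_1-v$. Both are bounded and have polynomially bounded derivatives.

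Apply this identity to $m$ and $F$, and then to $w_1-v$ and $\partial_{\chi_s}F$. Integrating by parts along $\chi_s$ gives
$$\nu(mF)=\nu\big((Y+w_1-v)\,\partial_{\chi_f}F\big)+\nu(Y\partial_{\chi_s}F),$$
$$Y=v+w_2\,\xi(\chi_s)-\delta^2(w_2'+u'w_2).$$
The first term is at most $Ca^{-1/2}\mathcal E(F,F)^{1/2}$. In the second, $Y=v+O(\delta)$ in every $L^p$.

Write $\chi_s=\chi'+\chi''$ with $\chi''=z(z+\Omega)^{-1}\chi_s$. Bound the $\chi'$ term by Cauchy–Schwarz. Treat the $\chi''$ term by (21), using $(\chi,\chi'')\le\delta|\chi''|$. Then
$$|\nu(Y\partial_{\chi_s}F)|\le(v+C\delta)\big[\,|\Omega^{-1/2}\chi'|\,\mathcal E(F,F)^{1/2}+|\chi''|\,\nu(F^2)^{1/2}\big].$$
By the spectral theorem, $|\Omega^{-1/2}\chi'|^2+|\chi''|^2/z\le\hat D(z)$. Taking the supremum over $F$ with $z\nu(F^2)+\mathcal E(F,F)\le1$, we obtain
$$\sqrt{q\hat c(z)}\le Ca^{-1/2}+(v+C\delta)\sqrt{q\,[\kappa_0\hat c(z)+\kappa_1]} .$$
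Choose $a$ so small that $\kappa_0(v+C\delta)^2<1$. Then $\hat c(z)$ stays bounded as $z\to0$. This proves theorem 2.

## 6. Concluding discussion

We have determined how the frozen directions of the XY spin-glass move as its couplings evolve. Their overlap is $q\,c(t)$, where $c$ solves (10) and (11).

The two order parameters of [1] are the end points of this function. Its initial value is $q_1=q$, given by (6). For the other end, let $\overline M$ be the average of $M$ over the couplings at fixed biases. Reversibility gives $\mathbb E\,{\rm tr}\,\overline M^2/N^2\le\mathbb EC_N(t)$ for every $t$. Theorems 1 and 2, with proposition 1(iii), therefore give $q_0=0$ whenever $\Lambda_R<1$. So the whole region studied is an SG1 phase, both statically and dynamically, and no dynamical arrest precedes the Roman line.

The results have three limitations. They concern the stationary process, with the adiabatic limit taken first, as in [1]. They do not describe the phase SG2, since proposition 1(iii) stops at the Roman line. Finally, they are unconditional only for integer $n$. Section 4 and appendix B use only $\Lambda_G<1$ and the estimate (7), for the system with any fixed number of sites removed. For other real $n>0$, (13) thus holds under $\mathbb P$ whenever these two static properties hold, but we have not proved them there.

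## Appendix A. Static estimates

### A.1. Concentration of the overlaps

Call an event *negligible* if its probability decays faster than every power of $N$.

Rotate each sample to its principal axes, so that $S=(X,Y)$ with $X\cdot Y=0$ and $|X|\ge|Y|$. Choose the sign of $X$ so that $w=e\cdot X/N\ge0$, and choose the sign of $Y$ at random. Put $r=X\cdot X'/N$. Since $\rho>1/2$, section 3 gives
$$|X|^2/N-\rho,\qquad X\cdot Y'/N,\qquad Y\cdot Y'/N,\qquad|r|-q\quad=\ \mathcal O(N^{-1/2}).$$
It remains to show that $r<0$ is negligible.

Consider any sequence of Gibbs measures with $\langle(|r|-q)^2\rangle\to0$. By the Dovbysh–Sudakov theorem [20], every limiting overlap array consists of the inner products of independent samples from a random measure on a Hilbert space. By continuity, $|h\cdot h'|=q$ on its support, including $h=h'$. The support is therefore contained in a pair $\pm h$.

It follows that the traces of the second and third powers of $\langle XX^{\mathsf T}\rangle/N$ tend to $q^2$ and $q^3$. Hence, for each $\epsilon>0$, the matrix $M/N$ is within $\epsilon$ of $q\,ee^{\mathsf T}/N$ outside a negligible event.

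Put $r^\perp=r-ww'$. Averaging $|r|$ over $X'$ gives $w\langle w\rangle+O(\sqrt\epsilon)$, so $w=\sqrt q+O(\sqrt\epsilon)$ outside a negligible event. Then $|r^\perp|\le C\sqrt\epsilon$ if $r>0$, and $r^\perp\le-q$ if $r<0$.

The kernel $r^\perp$ and all its powers are positive semidefinite. For odd $k$ we therefore have
$$q^k\,{\rm Prob}(r<0)\le(C\sqrt\epsilon)^k+\text{a negligible term}.$$
Take $\epsilon$ small, and take $k$ close to an arbitrarily large multiple of $\log N$. This shows that $r<0$ is negligible.

Consequently $r=q+\mathcal O(N^{-1/2})$. Centring gives (7) with $\langle X\rangle$ in place of $\sqrt q\,e$. It also shows that $(M-\langle X\rangle\langle X\rangle^{\mathsf T})/N$ has Frobenius norm $\mathcal O(N^{-1/2})$. Eigenvector perturbation then gives $|\langle X\rangle-\sqrt q\,e|=\mathcal O(1)$, and (7) follows.

Removing a fixed number of sites, with the factor $\sqrt{\kappa/N}$ unchanged, shifts the effective $\kappa$ by $O(1/N)$. This multiplies the replica weight by a bounded factor, so (7) holds for these subsystems too.

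### A.2. The quenched biases

For $b\ge-1/2$, the density $e^{bX^2}/\sqrt{1-X^2}$ increases on $(0,1)$. By Pólya's theorem [21], its Laplace transform over $(-1,1)$ has only imaginary zeros. By Newman's Lee–Yang theorem [22], the partition function of a pair ferromagnet of such spins does not vanish when all fields have positive real part. For $a_\alpha\ge0$, Hadamard factorisation then gives
$${\rm E}\,e^{y\sum_\alpha a_\alpha X_\alpha}=\prod_j(1+y^2/y_j^2),\qquad y_j\in\mathbb R .\tag{A1}$$
In particular, the second derivative of the logarithm is largest at $y=0$.

The expansion (8), with linear fields included, bounds $\pi_{\lambda^*}(e^{h\cdot s})$ by $\pi_{\lambda^*}(e^{\sum|h_\alpha|X_\alpha})$. The largest eigenvalue of the covariance of $s\in\mathbb R^{2n}$ is $v$. So (A1) yields, at $\lambda=\lambda^*$ and with $\epsilon=0$,
$$\pi_\lambda(e^{h\cdot s})\le e^{(v+\epsilon)|h|^2/2}\qquad(h\in\mathbb R^{2n}).\tag{A2}$$
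Every $\pi_\lambda$ is centred and has bounded support. By continuity, for each $\epsilon>0$ the bound (A2) holds in a neighbourhood of the optimal orbit.

In this subsection ${\rm E}_0$ denotes the standard Gaussian average over $g^0$. Put $U=\sqrt{\kappa_0/N}\sum_{i<j}g^0_{ij}\,s_i\cdot s_j$. The ratio $\tilde Z/{\rm E}_0\tilde Z$ is the average of $\exp(U-\frac12{\rm E}_0U^2)$ over the mixture of section 3. Let $W$ be this average restricted to $\lambda$ in the above neighbourhood and to $\|R\|\le v+\epsilon$. Then ${\rm E}_0W\to1$.

The second moment of $W$ is at most the restricted average of
$$\exp\Big(\frac{\kappa_0}{2N}\Big|\sum_is_is_i'^{\mathsf T}\Big|^2\Big)={\rm E}_\Gamma\exp\Big(\sqrt{\kappa_0/N}\sum_is_i^{\mathsf T}\Gamma s_i'\Big),$$
where $\Gamma$ is a standard Gaussian $2n\times2n$ matrix. Apply (A2) to the $s_i'$ and then use the restriction on $R$. This gives
$${\rm E}_0W^2\le{\rm E}_\Gamma\,e^{\kappa_0(v+\epsilon)^2|\Gamma|^2/2},$$
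which is finite for $\Lambda_R<1$ and small $\epsilon$. The same computation with a slightly larger $\kappa_0$ bounds ${\rm E}_0|\partial W/\partial g^0|^2$.

We finish with an argument of Talagrand [23]. By the Paley–Zygmund inequality, the set $\mathcal A$ on which $W\ge1/2$ and $|\partial W/\partial g^0|\le C$ has Gaussian measure bounded away from zero. Since $\log W$ is convex,
$$\log W\ge-\log2-2C\,{\rm dist}(g^0,\mathcal A).$$
By Gaussian concentration this distance is tight. Hence $d\mathbb Q/d\mathbb P\le1/W$ is tight under $\mathbb Q$, which proves proposition 1(iii).

## Appendix B. The cavity construction

### B.1. Conventions

All statements are proved simultaneously for systems with any fixed number of sites removed.

For a fixed finite set $I$, the *reference law* gives the subsystem without $I$ its own law $\mathbb P$. It makes the bonds that touch $I$ independent standard Gaussians. The density of $\mathbb P$ relative to the reference law is proportional to $(Z/Z^{(I)})^n$. It is bounded below by Jensen's inequality, and it is $\mathcal O(1)$. Bounds of type $\mathcal O$, and convergence in probability, are therefore the same under both laws.

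By (7), the leading eigenvalue of $M$ is separated from the others by at least $qN/2$, outside a negligible event. The Gibbs measures with and without a given site have relative density $\mathcal O(1)$. So (7) also gives $|[e,e^{(i)}]|=1+\mathcal O(N^{-1/2})$.

We choose the sign of $e$ uniformly, continue it smoothly when differentiating, and align the subsystem eigenvectors with it. Where a gap or an alignment fails, arrays and bounded test functions are set to zero by smooth cut-offs. Each cut-off depends only on the subsystem concerned and has a polynomially bounded gradient. Only polynomially many negligible events are involved, so the cut-offs affect no limit, and we omit them.

### B.2. Removing sites

For $a\in I$, let $y_a=(g_{aj})_{j\notin I}$ and $x_a=\sqrt{\kappa q/N}\,y_a\cdot e^{(I)}$. We claim that
$$Z/Z^{(I)}\simeq{\rm const}\prod_{a\in I}Z_1(x_a),\qquad M_{12}\simeq m(x_1)m(x_2)\quad(1,2\in I).\tag{B1}$$
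Here $\simeq$ means that the difference *and its gradient* tend to zero in mean square.

It suffices to prove this under the reference law, with errors that decay as a power of $N$. Such errors are also $\mathcal O(N^C)$, so by Hölder's inequality they remain small after multiplication by $\mathcal O(1)$ factors. In the rest of this subsection all Gibbs averages refer to the subsystem.

Let $H$ be the exponent of its Gibbs weight. For a fixed $O(2)$-invariant function $\Theta(S)$, the gradient of $\langle\Theta\rangle$ in the subsystem's bonds is ${\rm Cov}(\Theta,\nabla H)$. For any $\Theta$,
$$|{\rm Cov}(\Theta,\nabla H)|^2=\tfrac12\kappa_1N\,\langle\Theta(S)\Theta(S')\,Q(S,S')\rangle,\tag{B2}$$
where
$$Q=N^{-2}\,{\rm tr}[(SS^{\mathsf T}-M)(S'S'^{\mathsf T}-M)].$$
This is the doubly centred version of $|S^{\mathsf T}S'/N|^2$, so $Q=\mathcal O(N^{-1/2})$ by (7). There are two consequences. First, $N^{-2}|\nabla M|^2=\frac12\kappa_1N\langle Q^2\rangle=\mathcal O(1)$. Second, changing $\Theta$ by $\mathcal O(N^{-1/2})$ changes the covariance by $\mathcal O(N^{-1/4})$.

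With $\ell$ the leading eigenvalue of $M$ and $\Pi$ the projection orthogonal to $e$, perturbation theory gives
$$\nabla e=(\ell-M)^{-1}\,\Pi\,(\nabla M)e .\tag{B3}$$
Now $S^{\mathsf T}e/N=(\sqrt q,0)+\mathcal O(N^{-1/2})$. Hence, in the norm $[\cdot,\cdot]^{1/2}$, the array $(\nabla M)e/N$ equals $\sqrt q\,{\rm Cov}(X,\nabla H)+\mathcal O(N^{-1/4})$, and its component along $e$ is $\mathcal O(N^{-1/4})$. So
$${\rm Cov}(X,\nabla H)=\sqrt q\,\nabla e+\mathcal O(N^{-1/4}),\qquad[\nabla e,\nabla e]=\mathcal O(1).\tag{B4}$$
Also ${\rm Cov}(Y,\nabla H)=0$, because the sign of $Y$ is random.

Bonds inside $I$ change the Boltzmann factor by a relative amount $\mathcal O(N^{-1/2})$ and can be dropped. The remaining factor is invariant once the removed spins are integrated out, so we may use the frame of (7). For fixed $\mathbf S_a$, $a\in I$, it equals
$$\exp\Big(\sum_ax_a\cos\theta_a+\zeta(S)\Big),\qquad\zeta(S)=\sqrt{\kappa/N}\sum_ay_a^{\mathsf T}\check S\,\mathbf S_a .$$

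The variable $\zeta(S)$ is Gaussian in the $y_a$. By (7), its covariance $b$ with $\zeta(S')$ is $\mathcal O(N^{-1/2})$. Its variance is $\zeta_0^2+\mathcal O(N^{-1/2})$, where
$$\zeta_0^2={\rm const}+\kappa(\Delta-q)\sum_a\cos^2\theta_a .$$
So $\langle e^\zeta\rangle=e^{\zeta_0^2/2}$, with mean-square error $O(N^{-1/2})$.

For the gradient in the subsystem's bonds, write $e^\zeta=e^{{\rm Var}\,\zeta/2}(1+\zeta+\zeta_2)$. The Gaussian average of $\zeta_2(S)\zeta_2(S')$ is $e^b-1-b=\mathcal O(1/N)$. By (B2) and (B4), again with mean-square error $O(N^{-1/2})$,
$${\rm Cov}(e^\zeta,\nabla H)=e^{\zeta_0^2/2}\sum_a\cos\theta_a\,\nabla x_a .$$

For the gradient in $y_a$, the term that arises from differentiating $\zeta$ has squared norm at most
$$C\,\big\langle e^{\zeta(S)+\zeta(S')}\,|\check S^{\mathsf T}\check S'|/N\big\rangle=\mathcal O(N^{-1/2}).$$

Thus the Gibbs-averaged factor may be replaced by $\exp(\sum_ax_a\cos\theta_a+\zeta_0^2/2)$, both in value and in gradient. Integrate over the $\theta_a$, with and without the insertion $\mathbf S_1\cdot\mathbf S_2$. Since $Z/Z^{(I)}\ge1$, we may take the ratio, and (B1) follows.

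### B.3. The frozen pattern

Call an array $V$ *stable* if $[V,V]=\mathcal O(1)$ and $[V-V^{(1)},V-V^{(1)}]\to0$ in probability. Call a vector array *diffuse* if $N^{-2}\sum_{ij}(V_i\cdot V_j)^2\to0$ in probability.

For stable $V$ and $i\in I$, replacing $V^{(i)}$ by $V^{(I)}$ changes $\xi_i^\sigma(V)$ by $o(1)$ in every $L^p$. Under the reference law the modified fields are Gaussian given the subsystem. By (B1), passing to $\mathbb P$ asymptotically reweights them by $\prod_{i\in I}e^{u(x_i)}$. We call this the *cavity rule*.

Let $r_i^\sigma(f)$ be the vector with component $\sigma f_j^{(i)}/\sqrt N$ on each bond $ij$ and no other components. Then
$$\nabla\xi_i^\sigma(f)=r_i^\sigma(f)+\xi_i^\sigma(\nabla f).$$
For stable scalar arrays $f,f'$ and stable diffuse arrays $V,V'$, the cavity rule gives
$$\big(r_i^\sigma(f)+\xi_i^\sigma(V)\big)\cdot\big(r_j^{\sigma'}(f')+\xi_j^{\sigma'}(V')\big)=\delta_{ij}\delta_{\sigma\sigma'}\big(\sigma[f,f']+[V,V']\big)+o(1).\tag{B5}$$
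Indeed, the mixed terms have disjoint supports after the replacement. The product of the two fields is a Gaussian quadratic form, with variance at most $2N^{-2}\sum_{kl}(V_k\cdot V'_l)^2\to0$.

*Stability of $e$ and $\nabla e$.* Apply (B1) to the full system with $I=\{1,2,3\}$, and to the system without site 3 with $I=\{1,2\}$. The approximants coincide, so $M_{12}\simeq M_{12}^{(3)}$. By permutation symmetry, $(M-M^{(3)})/N$ and its gradient tend to zero in Frobenius norm. Equation (B3) then shows that $e$ and $\nabla e$ are stable.

*Replacement of $e$ by $\hat e$.* Differentiating the first relation in (B1) in the bonds of site 1 gives $M_{1j}\approx\sqrt q\,m(x_1)e_j^{(1)}$, in mean square over $j$. Inserting this in $Me=\ell e$ gives $[e-\hat e,e-\hat e]\to0$.

The second relation and stability show that $(M-q\hat e\hat e^{\mathsf T})/N$ and its gradient tend to zero. Applying this gradient to $e$ gives $\nabla e\approx\nabla\hat e+\hat e\,(e\cdot\nabla\hat e)/N$. Since $e\cdot\nabla e=0$, the last term vanishes in the limit. So $\nabla e-\nabla\hat e\to0$ in the norm $[\cdot,\cdot]^{1/2}$, where
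$$\nabla\hat e_i=m'(x_i)\big[\sqrt{\kappa_1}\,r_i^1(e)+\sqrt\kappa\,\xi_i(\nabla e)\big].\tag{B6}$$

*The size of $\nabla e$.* Let $\Gamma_2=N^{-2}\sum_{ij}(\nabla e_i\cdot\nabla e_j)^2$, and apply the cavity rule with $I=\{1,2\}$. Because $e\cdot\nabla e=0$, the fields $\xi_1(\nabla e)$ and $\xi_2(\nabla e)$ are independent of $x_1$ and $x_2$. Their product has conditional second moment $\Gamma_2+o(1)$. So (B6) gives
$$\mathbb E\Gamma_2=\Lambda_G^2\,\mathbb E\Gamma_2+o(1).$$
Since $\Lambda_G<1$, the array $\nabla e$ is diffuse. Equations (B5) and (B6) now give
$$[\nabla e,\nabla e]=\Lambda_G\big(\kappa_1/\kappa+[\nabla e,\nabla e]\big)+o(1).$$
Thus $[\nabla e,\nabla e]\to\gamma$.

### B.4. Proof of proposition 2(a)–(d)

We use induction on the depth of the recursion (17). Suppose the $f^a$ are stable and their products have deterministic limits. By the cavity rule, $f$ is stable and its entries are $\mathcal O(1)$. Entries at distinct sites converge to independent copies of $\Psi(\xi(h^1),\dots,\xi(h^l))$ under $\nu$. This, with section B.3, gives (a) and the isometry in (b). The isometry is onto, because functions of finitely many fields are dense in $L^2(\nu)$.

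Define $V_0f=0$ and, for finite $k$, $V_ke=V_k\hat e$ and
$$V_{k+1}f_i=\sum_a\partial_a\Psi\,\big[r_i^{\sigma_a}(f^a)+\xi_i^{\sigma_a}(V_kf^a)\big].\tag{B7}$$
The true gradient $V_\infty=\nabla$ obeys the same recursion. By the cavity rule and (B5), this recursion preserves stability and diffuseness. It also gives (c) and the recursion in (d). The induction is on $k$ when $k$ is finite. When $k=\infty$ it is on the depth, starting from section B.3.

By (c), the difference $\mathcal E_{k'}(f,f)-\mathcal E_k(f,f)$ is the limiting squared norm of $V_{k'}f-V_kf$. The forms therefore increase. Furthermore,
$$\mathcal E_{k+1}(e,e)=\Lambda_G\,[\kappa_1/\kappa+\mathcal E_k(e,e)],$$
so $\mathcal E_k(e,e)\to\gamma=\mathcal E_\infty(e,e)$. Induction on the depth extends this convergence to all of $\mathcal L$.

### B.5. Proof of proposition 2(e)

Put $A_0=0$, $A_ke=A_k\hat e$ and $\Omega_k=A_k\oplus(1+A_k)$. Let $A_{k+1}f$ be the local array represented by
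$$\sum_a\partial_a\Psi\,\big[\xi(\Omega_kh^a)-u'(x)(\Omega_kh^a,\chi)\big]-\sum_{ab}\partial_a\partial_b\Psi\,(\Omega_kh^a,h^b).\tag{B8}$$
We assume (18) for $k$ and prove it for $k+1$.

Truncating $F$ at $\pm L$ changes each term of (18) by $O(L^{-1/2})$, since the other factors are bounded in $L^4$. We may thus take $F$ bounded.

Pass to the reference law for $I=\{1\}$, with expectation $\mathbb E_{\rm ref}$. Replace the density by the normalised factor $w=e^{u(x_1)}/{\rm const}$. By (B1) and Cauchy–Schwarz, the error is $o(1)$ uniformly in $F$.

Consider one term of (B7), and put $\Phi=w\,\partial_a\Psi$, $\sigma=\sigma_a$ and $V=V_kf^a$. We give $\Phi$ compact support in its arguments by a smooth cut-off, which the moment bounds allow us to remove at the end.

Gaussian integration by parts in the bonds of site 1 gives
$$\mathbb E_{\rm ref}[\Phi\,r_1^\sigma(f^a)\cdot\nabla F]=\mathbb E_{\rm ref}\big[F\big(\sigma\Phi\,\xi_1^\sigma(f^a)-r_1^\sigma(f^a)\cdot\nabla\Phi\big)\big].$$

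For the other term, let $F_j$ be the average of $\sqrt N\,g^\sigma_{1j}\Phi F$ over the bonds of site 1. Bessel's inequality gives
$$\frac1N\sum_j\mathbb E_{\rm ref}\big(F_j^2+|\nabla F_j|^2\big)\le\mathbb E_{\rm ref}\big((\Phi F)^2+|\nabla(\Phi F)|^2\big)\le C .$$
The induction hypothesis holds in the subsystem, with the same error at every site. Therefore
$$\mathbb E_{\rm ref}[\xi_1^\sigma(V)\cdot\nabla(\Phi F)]=\frac1N\sum_j\mathbb E_{\rm ref}[V_j\cdot\nabla F_j]=\mathbb E_{\rm ref}[\Phi F\,\xi_1^\sigma(A_kf^a)]+o(1).$$

Adding the two contributions, we find that the coefficient of $F$ is
$$\Phi\,\xi_1^\sigma\big((\sigma+A_k)f^a\big)-\big(r_1^\sigma(f^a)+\xi_1^\sigma(V)\big)\cdot\nabla\Phi .$$
By (B5), the last product equals $\sum_b\partial_b\Phi\,(\Omega_kh^a,h^b)+o(1)$, where the sum includes the argument $x_1$. Summing over $a$ gives $w$ times (B8), which proves (18). Taking $F=f_1'$ gives $\mathcal E_k(f,f')=(A_kf,f')$.
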